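\documentclass[letterpaper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\Sph{\mathbb{S}^{n-1}}
\def\Haus{\mathscr{H}^{n-1}}
\def\E{\mathcal{E}}
\def\MA{\mathcal{M}}
\def\n{\mathbf{n}}
\def\d{\mathrm{d}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\interior}{int}
\DeclareMathOperator*{\osc}{osc}

\begin{document}

\title[Smoothness in the $L_p$ Minkowski Problem]{The Smoothness Threshold in the $L_p$ Minkowski Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
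We settle the question, left open by Bianchi, B\"or\"oczky, and Colesanti, of whether solutions to the $L_p$ Minkowski problem in $\R^n$, with $p<1$ and a density bounded away from zero and infinity, have $C^1$ boundary. If $p\le 4-n$, every solution is $C^{1,\alpha}$. If $p>4-n$, there are solutions with an edge, even for smooth positive densities. Nevertheless, a $C^{1,\alpha}$ solution exists whenever $-n<p<1$.
\end{abstract}
\maketitle

\section{Introduction}

Let $K\subset\R^n$, $n\ge2$, be a convex body, that is, a compact convex set with nonempty interior. Its outer unit normal $\n$ is defined almost everywhere on $\partial K$ and pushes the area of $\partial K$ forward to a measure $S_K$ on the unit sphere. Minkowski's problem is to recover $K$ from $S_K$. By the work of Caffarelli \cite{C0,C2}, $\partial K$ is $C^{1,\alpha}$ as soon as $S_K$ has a density $f$ with
\begin{equation}\label{eq:f}
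0<\lambda\le f\le\Lambda<\infty .
\end{equation}

In \cite{L}, Lutwak embedded this problem in a one-parameter family. Let $h(w):=\max_{x\in K}x\cdot w$ be the support function of $K$. The $L_p$ Minkowski problem asks for a convex body $K\ni0$ such that
\begin{equation}\label{eq:Lp}
h^{1-p}\,\d S_K=f\,\d\Haus\quad\text{on }\Sph .
\end{equation}
For smooth bodies, this is the Monge--Amp\`ere equation $h^{1-p}\det(\nabla^2h+h\,\mathrm{Id})=f$. The case $p=0$, in which one prescribes the cone-volume measure, is the logarithmic Minkowski problem \cite{BLYZ}. Under \eqref{eq:f}, solutions exist for all $-n<p<1$ (see \cite{CW,BBCY}).

If the origin is interior to $K$, Caffarelli's theory applies. Chou and Wang \cite{CW} showed that this is always so when $p\le2-n$. For $2-n<p<1$, however, the origin may lie on $\partial K$. Then $h$ has zeros, on which \eqref{eq:Lp} says nothing about $S_K$, and $K$ may have flat sides. Chou and Wang proved that $\partial K$ is $C^1$ (and $C^{1,\alpha}$ if $f$ is Lipschitz) for a more restrictive notion of solution, which forces $S_K(\{h=0\})=0$. Bianchi, B\"or\"oczky, and Colesanti \cite{BBC} pointed out the difference between the two notions. They proved that every solution to \eqref{eq:f}--\eqref{eq:Lp} is $C^1$ if $p<\min\{1,4-n\}$, and left the range $4-n\le p<1$ open. Later, Choi, Kim, and Lee \cite{CKL} showed that for smooth positive $f$, solutions are $C^{1,1}$ if $p\le3-n$, and can be as rough as $C^{1,1/(n+p-2)}$ if $3-n<p<1$.

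To our knowledge, in the range $4-n\le p<1$ it has remained unknown whether all solutions are $C^1$, and even whether there is always one that is. This range includes the logarithmic problem in every dimension $n\ge4$. Here we answer both questions.

\subsection{Results}
Our main theorem identifies the threshold for smoothness.

\begin{theorem}\label{thm:main}
Let $n\ge2$ and $p<1$.
\begin{enumerate}[\upshape(i)]
\item If $p\le4-n$ and $f$ satisfies \eqref{eq:f}, then every solution to \eqref{eq:Lp} has $C^{1,\alpha}$ boundary, where $\alpha>0$ depends only on $n$, $p$, and $\Lambda/\lambda$.
\item If $p>4-n$, then there are a positive $f\in C^\infty(\Sph)$ and a solution to \eqref{eq:Lp} whose boundary is not $C^1$.
\end{enumerate}
\end{theorem}

\begin{remark}
In particular, a convex body whose cone-volume measure has a smooth positive density must be $C^1$ in $\R^4$, but need not be in $\R^n$ for any $n\ge5$.
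\end{remark}

Theorem~\ref{thm:main} comes from two results on the more general equation
\begin{equation}\label{eq:gen}
\mu(\omega)=\int_{\n^{-1}(\omega)}\varphi(x\cdot\n(x))\,|x|^{q-n}\,\d\Haus(x)\quad\text{for all Borel }\omega\subset\Sph .
\end{equation}
Here $K\ni0$, $\mu$ is a finite measure, and $\varphi:[0,\infty)\to[0,\infty)$ is continuous and nondecreasing, with
\begin{equation}\label{eq:phi}
\varphi(0)=0\quad\text{and}\quad 0<\varphi(2t)\le A\varphi(t)\quad\text{for all }t>0 .
\end{equation}
When $\varphi(t)=t^{1-p}$, this is the $L_p$ dual Minkowski problem of Lutwak, Yang, and Zhang \cite{LYZ}, up to a constant factor. When also $q=n$ and $\mu=f\Haus$, it is \eqref{eq:Lp}. We write
\[
N(K):=\{w\in\R^n:h(w)=0\}
\]
for the normal cone of $K$ at the origin. Thus $\dim N(K)\le1$ exactly when the origin is an interior point or a boundary point with a unique normal.

For $e\in\Sph$, define
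\[
\pi_e(y):=\frac{y+e}{|y+e|}\quad\text{for }y\in e^\perp,\qquad \mu_e(E):=\mu(\pi_e(E))\quad\text{for }E\subset e^\perp .
\]
The following is a spherical version of a notion due to Jhaveri and Savin \cite{JS}.

\begin{definition}
A finite measure $\mu$ on $\Sph$ is {\it doubling (on ellipsoids)} if for each $R>0$ there is a constant $C_R$ such that $\mu_e(\E)\le C_R\,\mu_e(\E')$ whenever $e\in\Sph$, $\E\subset B_R\cap e^\perp$ is an ellipsoid, and $\E'$ is the concentric copy of $\E$ of half its size.
\end{definition}

A density satisfying \eqref{eq:f} defines such a measure, with $C_R$ depending only on $n$, $R$, and $\Lambda/\lambda$. Our second theorem says that, for any $p<1$, the only obstruction to a $C^{1,\alpha}$ estimate is a singularity at the origin.

\begin{theorem}\label{thm:holder}
Let $q>n-1$, let $\mu$ be doubling, and let $K$ solve \eqref{eq:gen} with $\varphi$ as in \eqref{eq:phi}. Suppose that $K$ contains a ball of radius $r$ and that $\diam K\le Dr$. If $\dim N(K)\le1$, then $\partial K$ is $C^{1,\alpha}$ and
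\begin{equation}\label{eq:holder}
|\n(x)-\n(x')|\le C\Big(\frac{|x-x'|}{r}\Big)^{\alpha}\quad\text{for all }x,x'\in\partial K,
\end{equation}
where $C,\alpha>0$ depend only on $n$, $q$, $A$, $D$, and the doubling constants of $\mu$. If $q=n$ and $\mu=f\Haus$ with $f$ as in \eqref{eq:f}, then $\alpha$ can be taken to depend only on $n$, $A$, and $\Lambda/\lambda$.
\end{theorem}

Note that \eqref{eq:holder} does not degenerate as the origin approaches $\partial K$. Our third theorem classifies the singularities that can occur at the origin.

\begin{theorem}\label{thm:cones}
Let $p<1$, $q>p$, and $\varphi(t)=t^{1-p}$.
\begin{enumerate}[\upshape(i)]
\item Let $K$ solve \eqref{eq:gen} with $\mu=f\Haus$ and $f$ as in \eqref{eq:f}. If $0\in\partial K$, then
\[
\dim N(K)<\frac{n+p}{2}.
\]
Moreover, $\partial K$ is $C^1$ unless $\dim N(K)\ge2$.
\item Conversely, let $N$ be a closed convex cone that contains no line, with $1\le\dim N<(n+p)/2$. Then $N=N(K)$ for some $K$ and $f$ as in {\upshape(i)}. If $q=n$, one can take $f\in C^\infty(\Sph)$.
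\end{enumerate}
\end{theorem}

Theorem~\ref{thm:main} follows at once. If $p\le4-n$, then $\dim N(K)\le1$ by Theorem~\ref{thm:cones}(i), so Theorem~\ref{thm:holder} applies. If $p>4-n$, we take $\dim N=2$ in Theorem~\ref{thm:cones}(ii). In the same way, $p=4-n$ is the threshold for $C^1$ regularity in the $L_p$ dual Minkowski problem with $p<1$, for every $q>p$.

\begin{remark}
For $q=n$ and $\dim N(K)\ge2$, the non-strict bound $\dim N(K)\le(n+p)/2$ follows from \cite[Proposition 1.3]{BBC}. The same paper contains a local solution that vanishes on a segment crossing its whole domain. As with Pogorelov's example for the classical Minkowski problem, this does not decide what happens for a closed surface. Sharp dimension bounds for the obstacle problem that arises when $p>1$ were obtained by Jin, Tu, and Xiong \cite{JTX}.
\end{remark}

Finally, we show that the singular solutions can always be avoided.

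\begin{theorem}\label{thm:exist}
Let $-n<p<1$ and let $f$ satisfy \eqref{eq:f}. Then \eqref{eq:Lp} has a solution with $C^{1,\alpha}$ boundary, where $\alpha>0$ depends only on $n$ and $\Lambda/\lambda$.
\end{theorem}

\begin{remark}
We do not determine the best $\alpha$. By the examples in \cite{CKL}, when $p>3-n$ the exponent in Theorem~\ref{thm:holder} cannot exceed $1/(n+p-2)$ for \eqref{eq:Lp}, even if only smooth $f$ are allowed.
\end{remark}

\subsection{Structure}
Section~\ref{sec:holder} contains the proof of Theorem~\ref{thm:holder}. We use the method by which Figalli and Jhaveri \cite{FJ}, building on \cite{JS} and \cite{C0}, proved the strict convexity of optimal transport potentials. One tilts a section so that its gradient image contains a long cone, packs that cone with many disjoint convex sets, and compares masses. In our setting, the Monge--Amp\`ere measure is not doubling and may have atoms. The new point is that the comparison only requires control of the weight $\varphi(h)$ on one cap of a section. Three different choices of caps then give a power modulus of convexity.

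In Section~\ref{sec:cones}, we prove Theorem~\ref{thm:cones}. The bound refines a volume count from \cite{BBC}. The examples are obtained by Perron's method from a subsolution modeled on the local example in \cite{BBC}. Related singular solutions to the Monge--Amp\`ere equation with point masses were constructed by Mooney \cite{M} and by Mooney and Rakshit \cite{MR}.

In Section~\ref{sec:exist}, we prove Theorem~\ref{thm:exist} by combining Theorem~\ref{thm:holder} with a version of the variational scheme of \cite{CW,BBCY}.

\section{Proof of Theorem~\ref{thm:holder}}\label{sec:holder}

Throughout the paper, $d:=n-1$, and $|E|$ is the Lebesgue measure of $E$. We use standard facts on convex bodies from \cite{S}. By John's lemma, every convex body in $\R^d$ lies between $y_0+\E$ and $y_0+d\,\E$ for some point $y_0$ and some ellipsoid $\E$ centered at the origin. If the body is symmetric, one can take $y_0=0$. We denote the polar of $\E$ by $\E^\circ$. If $u$ is convex and $0\le u\le t$ on $y_0+\E$, the definition of the subdifferential gives
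\begin{equation}\label{eq:polar}
\partial u(y_0+\tfrac12\E)\subset 2t\,\E^\circ .
\end{equation}

Fix $e\in\Sph$ and identify $e^\perp$ with $\R^d$. The map $\pi_e$ is $1$-Lipschitz, is bi-Lipschitz on bounded sets, and has Jacobian $|y+e|^{-n}$. Set
\[
v(y):=h(y+e)\ge0 .
\]
For $\xi$ in the projection of $K$ onto $e^\perp$, let $X(\xi)=\xi+\tau(\xi)e$ be the highest point of $K$ above $\xi$. The subdifferential $\partial v(y)$ consists of those $\xi$ for which $\pi_e(y)$ is an outer normal at $X(\xi)$. For almost every $\xi$ there is exactly one such $y$, namely $y=-\nabla\tau(\xi)$.

\begin{lemma}[Mass Balance Formula]\label{lem:balance}
Let $K$ solve \eqref{eq:gen}. For every Borel set $E\subset\R^d$,
\begin{equation}\label{eq:mb}
\mu_e(E)=\int_{\partial v(E)}\varphi\Big(\frac{v(y)}{|y+e|}\Big)\,|X(\xi)|^{q-n}\,|y+e|\,\d\xi,\qquad y=-\nabla\tau(\xi).
\end{equation}
Moreover, given $R>0$, there is an $s\ge0$ such that $\nu:=(|\xi|+s)^{q-n}\,\d\xi$ satisfies
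\begin{equation}\label{eq:mb2}
C^{-1}\varphi\big(\inf_Ev\big)\,\nu(\partial v(E))\le\mu_e(E)\le C\varphi\big(\sup_Ev\big)\,\nu(\partial v(E))
\end{equation}
for all Borel sets $E\subset B_R$, with $C=C(n,q,A,R)$.
\end{lemma}

\begin{proof}
Formula \eqref{eq:mb} is \eqref{eq:gen} written on the graph of $\tau$, whose area element is $|y+e|\,\d\xi$. The concave function $\tau$ is $R$-Lipschitz on $\partial v(B_R)$. Let $\tilde\tau$ be an $R$-Lipschitz extension of this restriction to $\R^d$, and let $s:=|\tilde\tau(0)|$. Then
\[
(2+R)^{-1}(|\xi|+s)\le|X(\xi)|\le(1+R)(|\xi|+s)\quad\text{on }\partial v(B_R).
\]
So \eqref{eq:mb2} follows from \eqref{eq:mb} and \eqref{eq:phi}.
\end{proof}

Part (b) of the next lemma is the packing argument of \cite{FJ,JS}.

\begin{lemma}\label{lem:pack}
Let $q>n-1$, $s\ge0$, and let $\nu$ be a translate of $(|\xi|+s)^{q-n}\,\d\xi$. Let $P\subset\R^d$ be a convex body with $P=-P$.
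\begin{enumerate}[\upshape(a)]
\item For $\xi_0\in\R^d$ and $M\ge1$, we have $0<\nu(\xi_0+MP)\le C(n,q,M)\,\nu(\xi_0+P)<\infty$.
\item Suppose that $|\xi\cdot\eta|\le1$ for all $\xi\in P$, and that $\zeta\cdot\eta\ge4^J$ for an integer $J\ge1$. Then $Z:=\conv(P\cup\{\pm\zeta\})$ satisfies $J\nu(P)\le C(n,q)\,\nu(Z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We may ignore the translation and, by John's lemma, consider only ellipsoids. Let $\E$ be an ellipsoid with center $\xi_0$ and longest semi-axis $a$. Set $g(\xi):=|\xi|+s$ and $G:=|\xi_0|+a+s$. Then $g\le G$ on $\E$, and
\[
|\{g\le\sigma G\}\cap\E|\le C_n\sigma|\E|\quad\text{for }0<\sigma<\tfrac12 .
\]
Indeed, if $a\le G/4$, the set is empty. Otherwise, it lies in a slab of width $8\sigma a$ orthogonal to the longest axis. Since $q-n>-1$, it follows that $\nu(\E)$ is comparable to $G^{q-n}|\E|$. Dilating $\E$ by $M$ about its center multiplies $G$ by a factor in $[1,M]$, and (a) follows.

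(b) For $j=1,\dots,J$, let
\[
\zeta_j:=\frac{4^j\zeta}{\zeta\cdot\eta},\qquad Z_j:=\conv(P\cup\{\pm\zeta_j\}),\qquad Z_j':=\tfrac34\zeta_j+\tfrac14Z_j .
\]
Then $Z_j'\subset Z_j\subset Z$, and $\frac12 4^j\le\xi\cdot\eta\le4^j$ on $Z_j'$. Hence the sets $Z_j'$ are disjoint. Since $P\subset\frac34\zeta_j+2Z_j$, part (a) gives $\nu(P)\le C\nu(Z_j')$. Now sum over $j$.
\end{proof}

From now on, $K$ is as in Theorem~\ref{thm:holder}, and constants depend only on the quantities listed there. Replacing $K$ by $K/r$ and $\varphi$ by $r^{q-1}\varphi(r\,\cdot)$, we may assume that
\[
B_1(z)\subset K\quad\text{and}\quad\diam K\le D .
\]
To each $x\in\partial K$ we attach the chart given by $e:=(x-z)/|x-z|$, and we set
\[
\ell(y):=x\cdot(y+e),\qquad u:=v-\ell\ge0,\qquad S_t:=\{u\le t\}.
\]
Since $h(w)\ge z\cdot w+|w|$, we have $u(y)\ge|y|-D$. So $S_t\subset\overline B_{D+1}$ for $t\le1$. Also,
\begin{equation}\label{eq:chart}
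w\in\Sph\ \text{ and }\ h(w)-x\cdot w\le t\le\frac1{2D}\quad\Longrightarrow\quad w\in\pi_e(S_{2Dt}).
\end{equation}
Indeed, $(x-z)\cdot w\ge1-t\ge\frac12$, so $w=\pi_e(y)$ with $|y+e|=1/(e\cdot w)\le2D$. In particular, $\pi_e(S_0)$ is the set of outer unit normals at $x$, and $S_0\ne\emptyset$.

For a unit vector $\theta\in\R^d$, define
\[
b(t):=\max_{y\in S_t}y\cdot\theta,\qquad W(t):=\osc_{y\in S_t}\,y\cdot\theta,\qquad\Delta(t):=b(t)-b(t/2).
\]
We have $\Delta(t)>0$ for $t>0$, $b(t)\to b(0)$ as $t\to0$, and
\begin{equation}\label{eq:W}
W(t/2)\le W(t)-\Delta(t).
\end{equation}
Since $\{u<t\}$ is open, $u\ge t$ on the hyperplane $\{y\cdot\theta=b(t)\}$. The {\it cap} of $S_t$ in the direction $\theta$ is the open convex set
\[
T:=\{u<L\},\quad\text{where}\quad L(y):=t-\frac{2t}{5\Delta(t)}\big(b(t)-y\cdot\theta\big).
\]
Choose $\hat y\in S_{t/2}$ with $\hat y\cdot\theta=b(t/2)$. Then
\begin{equation}\label{eq:cap}
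(L-u)(\hat y)\ge\frac t{10}\quad\text{and}\quad T\subset S_t\cap\big\{b(t)-\tfrac52\Delta(t)<y\cdot\theta<b(t)\big\}.
\end{equation}
To see the inclusion, note that $T$ contains $\hat y$ and misses the hyperplane $\{y\cdot\theta=b(t)\}$. Thus $T$ lies below this hyperplane, and $0\le u<L<t$ on $T$.

\begin{lemma}\label{lem:cap}
There is a constant $\delta\in(0,\frac1{10}]$ such that, for all $x\in\partial K$, all $\theta$, and all $t\in(0,1]$,
\begin{equation}\label{eq:key}
0<\sup_{S_t}v\le4\inf_Tv\quad\Longrightarrow\quad\Delta(t)\ge\delta W(t).
\end{equation}
\end{lemma}

\begin{proof}
Write $\Delta=\Delta(t)$ and $M=\sup_{S_t}v$. Let $y_0+\E\subset S_t\subset y_0+d\,\E$. These sets lie in $B_R$ for $R:=n(D+2)$. Translate the measure $\nu$ of Lemma~\ref{lem:balance} so that \eqref{eq:mb2} holds with $\partial u(E)$ in place of $\partial v(E)$. Set
\[
P:=t\,\E^\circ,\qquad\zeta:=\frac t\Delta\,\theta,\qquad Z:=\conv(P\cup\{\pm\zeta\}).
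\]
By \eqref{eq:cap}, $|\xi\cdot(y-\hat y)|\le3dt$ for $\xi\in Z$ and $y\in\overline T$. So if $\xi\in\frac1{40d}Z$, the function $u-L-\xi\cdot(y-\hat y)$ is at most $-t/10$ at $\hat y$ and is greater than $-t/10$ on $\partial T$. It therefore has a minimum inside $T$. As $\nabla L=\frac25\zeta$, this shows that
\[
\tfrac25\zeta+\tfrac1{40d}Z\subset\partial u(T).
\]
Since $Z\subset\frac25\zeta+2Z$, Lemma~\ref{lem:pack}(a) gives $\nu(Z)\le C\nu(\partial u(T))$. On the other hand, by \eqref{eq:mb2}, the doubling property of $\mu$, and \eqref{eq:polar},
\begin{equation}\label{eq:chain}
\varphi(M/4)\,\nu(\partial u(T))\le C\mu_e(T)\le C\mu_e(y_0+\tfrac12\E)\le C\varphi(M)\,\nu(2P).
\end{equation}
Using \eqref{eq:phi} and Lemma~\ref{lem:pack}(a) again, we obtain $\nu(Z)\le C\nu(P)$.

Now let $\eta$ maximize $\eta\cdot\theta$ over $t^{-1}\E$. Then $|\xi\cdot\eta|\le1$ on $P$, and $\zeta\cdot\eta\ge W(t)/(2d\Delta)$. By Lemma~\ref{lem:pack}(b), $\zeta\cdot\eta\le C$, which proves the lemma.
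\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:holder}]
Let $\delta\in(0,\frac1{10}]$ and $t_1\in(0,1]$ be such that \eqref{eq:key} holds for all $x$, all $\theta$, and all $t\le t_1$. Lemma~\ref{lem:cap} provides such a pair with $t_1=1$, and we make a second choice in Part 4. Constants may depend on $\delta$ and $t_1$. Define $\gamma\in(0,1)$ and $\alpha$ by
\[
2^{-\gamma}=1-\delta\quad\text{and}\quad\alpha:=\frac{\gamma^2}{1+\gamma}.
\]

\subsection*{Part 1: The set where $h$ is small.}
We show that
\begin{equation}\label{eq:small}
\diam\{w\in\Sph:h(w)\le t\}\le Ct^\gamma\quad\text{for all }t>0 .
\end{equation}
It suffices to treat $t\le t_1/(2D)$. If $z=0$, the set is empty. Otherwise, let $x$ be the point at which the ray from $z$ through $0$ leaves $K$. In the chart attached to $x$, we have $x=|x|e$, and so $v=|x|+u$.

First, $S_0$ is a single point. If $x=0$, this is the assumption $\dim N(K)\le1$. If $x\ne0$, then \eqref{eq:key} applies for all $t\le\min\{|x|,t_1\}$. Hence $\delta W(0)\le\Delta(t)\to0$ in every direction.

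Next, fix $\theta$ and let $\sigma(t):=b(t)-b(0)=\sum_{j\ge0}\Delta(2^{-j}t)$. We claim that
\begin{equation}\label{eq:claim}
\Delta(t)\ge\delta\sigma(t)\quad\text{for all }0<t\le t_1 .
\end{equation}
Suppose that this fails at some $t$. Since $\sigma(t)\le W(t)$, the hypothesis in \eqref{eq:key} must fail, so $T$ contains a point at which $u<t/4$. As $T$ is convex and contains $\hat y$, it also contains a point with $y\cdot\theta=b(t/4)$. At that point,
\[
\frac t4\le u<L=t-\frac{2t}{5}\,\frac{\Delta(t)+\Delta(t/2)}{\Delta(t)},
\]
which gives $\Delta(t/2)<\frac78\Delta(t)$. Since $\sigma(t/2)=\sigma(t)-\Delta(t)\ge\frac9{10}\sigma(t)$, we see that \eqref{eq:claim} fails at $t/2$ as well. Iterating,
\[
\sigma(t)\le\sum_{j\ge0}\big(\tfrac78\big)^j\Delta(t)=8\Delta(t)<8\delta\sigma(t),
\]
which is absurd.

By \eqref{eq:claim}, $\sigma(t/2)\le(1-\delta)\sigma(t)$. So $\sigma(t)\le Ct^\gamma$ in every direction, and, as $S_0$ is a point, $\diam S_t\le Ct^\gamma$ for $t\le t_1$. Finally, if $w\in\Sph$ and $h(w)\le t<1$, then $z\cdot w<0$, and so $x\cdot w\ge0$. Thus $h(w)-x\cdot w\le t$, and \eqref{eq:small} follows from \eqref{eq:chart}.

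\subsection*{Part 2: The oscillation of $v$ on a section.}
Now let $x\in\partial K$ be arbitrary. We show that
\begin{equation}\label{eq:osc}
\osc_{S_t}v\le Ct^\gamma\quad\text{for all }0<t\le t_1 .
\end{equation}
Since $0\le v-\ell\le t$ on $S_t$, it is enough to bound $\Theta(t):=\osc_{S_t}\ell$. We may assume that $\nabla\ell\ne0$. Take $\theta:=\nabla\ell/|\nabla\ell|$, so that $\Theta=|\nabla\ell|\,W$.

Suppose that $\Theta(t)\ge4t$. We claim that $\Delta(t)\ge\delta W(t)$. This is clear if $\Delta(t)\ge W(t)/10$, so assume the opposite. Because $v\ge0$, we have $\ell\ge-t$ on $S_t$. Therefore,
\[
M:=\max_{S_t}\ell\ge\Theta(t)-t\ge\tfrac34\Theta(t)\ge3t .
\]
By \eqref{eq:cap},
\[
\inf_Tv\ge\inf_T\ell\ge M-\tfrac14\Theta(t)\ge\tfrac23M,\quad\text{while}\quad\sup_{S_t}v\le M+t\le\tfrac43M .
\]
So the claim follows from \eqref{eq:key}.

In view of \eqref{eq:W}, we have proved that $\Theta(t/2)\le\max\{(1-\delta)\Theta(t),4t\}$ for all $t\le t_1$. As $\Theta(t_1)\le C$ and $\gamma<1$, induction yields $\Theta(t)\le Ct^\gamma$.

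\subsection*{Part 3: The diameter of a section.}
Let $x\in\partial K$, $0<t\le t_1$, $\rho:=\diam S_t$, and $M:=\max_{S_t}v$. Since $h\le M$ on $\pi_e(S_t)$, \eqref{eq:small} gives $M\ge c\rho^{1/\gamma}$. Let $t_0:=c_0\rho^{1/\gamma^2}$. By \eqref{eq:osc}, for a small enough constant $c_0$, we have
\[
t_0\le t_1\quad\text{and}\quad\osc_{S_{t_0}}v\le M/2 .
\]
If $t\ge t_0$, then $\rho\le Ct^{\gamma^2}$. If $t<t_0$, then $M/2\le v\le3M/2$ on $S_{t_0}$. In this case, \eqref{eq:key} applies at all heights up to $t_0$ and in all directions, and \eqref{eq:W} gives
\[
\rho\le C(t/t_0)^\gamma\le Ct^\gamma\rho^{-1/\gamma}.
\]
In both cases,
\begin{equation}\label{eq:diam}
\diam S_t\le Ct^\alpha .
\end{equation}

Let $w$ and $w'$ be outer unit normals at $x$ and $x'$. Then
\[
h(w')-x\cdot w'=(x'-x)\cdot w'\le|x-x'| .
\]
If $2D|x-x'|\le t_1$, then \eqref{eq:chart} and \eqref{eq:diam} yield $|w-w'|\le C|x-x'|^\alpha$. Otherwise, this inequality is trivial. Taking $x=x'$ shows that the normal is unique, and \eqref{eq:holder} follows.

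\subsection*{Part 4: The exponent.}
Suppose that $q=n$ and that $\mu=f\Haus$ with $f$ as in \eqref{eq:f}. By \eqref{eq:diam}, we can choose a new constant $t_1$ such that $\diam S_{t_1}\le1/n$ for every $x$. Consider the proof of Lemma~\ref{lem:cap} for $t\le t_1$. On $y_0+d\,\E$, the function $|y+e|$ is within a factor $2$ of $a:=|y_0+e|$. So the middle inequality in \eqref{eq:chain} costs only a factor $C(n,\Lambda/\lambda)$. Moreover, by \eqref{eq:mb}, subsets of $S_t$ satisfy \eqref{eq:mb2} with $C=2A$, with $\nu$ equal to Lebesgue measure, and with $\varphi$ replaced by $a\varphi(\cdot/a)$. The latter function also satisfies \eqref{eq:phi}. Hence \eqref{eq:key} holds for $t\le t_1$ with $\delta=\delta(n,A,\Lambda/\lambda)$. Since $\alpha$ depends only on $\delta$, repeating Parts 1--3 with this pair completes the proof.
\end{proof}

\section{Proof of Theorem~\ref{thm:cones}}\label{sec:cones}

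For a convex function $v$, let $\MA v(E):=|\partial v(E)|$ be its Monge--Amp\`ere measure. We use the following standard facts (see \cite[Chapter 2]{F}). The measure $\MA v$ is weakly continuous under locally uniform convergence, and it does not decrease when a convex function is added to $v$. On a ball, the Dirichlet problem is solvable for any finite measure and any continuous boundary values, and the comparison principle holds. We also need two theorems of Caffarelli \cite{C0,C1} (see also \cite[Chapter 4]{F}). Suppose that $\MA v$ has a density bounded away from zero and infinity in an open ball $B$.
\begin{enumerate}
\item[(C1)] If $\ell$ is an affine function that supports $v$ at a point of $B$, then $\{v=\ell\}\cap B$ is a single point or has no extreme points in $B$.
\item[(C2)] If $v$ is strictly convex and the density is locally H\"older continuous, then $v$ has locally H\"older continuous second derivatives in $B$.
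\end{enumerate}

Parts 1 and 2 below prove (i), and Parts 3--6 prove (ii).

\subsection*{Part 1: The dimension bound.}
Let $0\in\partial K$ and $m:=\dim N(K)$. In the chart attached to $x=0$, the set $\Sigma:=\{v=0\}$ is compact, convex, and of dimension $m-1$. By \eqref{eq:mb}, $\mu_e(\Sigma)=0$. Hence its codimension $k:=n-m$ is at least $1$. Choose orthonormal affine coordinates $y=(y',y'')\in\R^{m-1}\times\R^k$ and $\rho>0$ such that
\[
\{|y'|\le2\rho,\ y''=0\}\subset\Sigma\subset\{y''=0\}.
\]
(If $m=1$, the variable $y'$ is absent.) For $0<t<1$, define
\[
U_t:=\{|y'|<\rho,\ 0<|y''|<t\}\quad\text{and}\quad G_t:=\overline{\{\xi'':\xi\in\partial v(U_t)\}}\subset\R^k .
\]
Let $y\in U_t$ and $\xi\in\partial v(y)$. Evaluating the subgradient inequality at the points $(y'+a,0)\in\Sigma$ with $|a|\le\rho$, we find that
\begin{equation}\label{eq:tube}
v(y)+\rho|\xi'|\le\xi''\cdot y''\le t|\xi''| .
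\end{equation}

We claim that the compact sets $G_t$ decrease to a null set as $t\to0$. Consider the closed convex set
\[
F:=\{\eta\in\R^k:v(y)\ge\eta\cdot y''\text{ for all }y\}.
\]
Given $\xi''\in\bigcap_tG_t$, take $y_j\in U_{1/j}$ and $\xi_j\in\partial v(y_j)$ with $\xi_j''\to\xi''$. By \eqref{eq:tube}, $\xi_j'\to0$ and $v(y_j)\to0$. Passing to the limit in the subgradient inequality, we get $\xi''\in F$. Moreover, every $\eta\in F$ satisfies $\eta\cdot y_j''\le v(y_j)\le\xi_j''\cdot y_j''$. So if $\theta$ is a limit point of $y_j''/|y_j''|$, then $\eta\cdot\theta\le\xi''\cdot\theta$ for all $\eta\in F$. Thus $\xi''$ lies on the boundary of $F$ in $\R^k$, which is a null set.

Let $\bar q:=\min\{q,n\}>p$. Since $|\xi''|\le|X(\xi)|\le C$, \eqref{eq:mb} and \eqref{eq:tube} give
\[
ct^k\le\mu_e(U_t)\le C\int_{\partial v(U_t)}(t|\xi''|)^{1-p}|\xi''|^{\bar q-n}\,\d\xi\le Ct^{m-p}\int_{G_t}|\xi''|^{\bar q-p-k}\,\d\xi'' .
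\]
In the last step, we integrated over $|\xi'|\le t|\xi''|/\rho$. The last integrand is locally integrable in $\R^k$. By the claim, its integral over $G_t$ tends to zero with $t$. Therefore $k>m-p$, that is, $2m<n+p$.

\subsection*{Part 2: $\partial K$ is $C^1$ if $\dim N(K)\le1$.}
We argue as in \cite{CW,BBC}. Let $x\in\partial K$, and work in the chart attached to $x$. Since $|X(\xi)|\ge v(y)/|y+e|$ in \eqref{eq:mb}, the density of $\MA v$ is locally bounded away from zero and infinity in $\{v>0\}$. If the compact convex set $S_0$ were not a point, it would have two extreme points. As $v$ has at most one zero, one of them would lie in $\{v>0\}$, contradicting (C1). So the normal at $x$ is unique.

\subsection*{Part 3: A subsolution.}
Let $N$ be as in (ii), and set $m:=\dim N$ and $k:=n-m$. Our assumption on $m$ says that
\[
\beta:=\frac{k+p}{m}>1 .
\]
In particular, $k\ge1$ and $n+p>0$. Choose $e\in\Sph$ with $e\cdot w>0$ for all $w\in N\setminus\{0\}$. The set $\Sigma:=\{y\in e^\perp:y+e\in N\}$ is compact, convex, and of dimension $m-1$. Fix $R$ with $\Sigma\subset B_{R-2}$, and let $\Omega:=B_R\subset e^\perp$. Our goal is a nonnegative convex function $v$ with zero set $\Sigma$ such that
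\begin{equation}\label{eq:local}
\MA v=g\,v^{p-1}\,\d y\quad\text{in }\Omega\setminus\Sigma,\quad\text{where}\quad g(y):=|y+e|^{-n-p}\le1 .
\end{equation}

Take orthonormal affine coordinates $(y',y'')\in\R^{m-1}\times\R^k$ with $\Sigma\subset\{y''=0\}$. Write $\rho=|y''|$, and set
\[
v_0:=\rho+\rho^\beta(1+\epsilon|y'|^2).
\]
For $\rho>0$, the Hessian of $v_0$ has $k-1$ eigenvalues equal to $\rho^{-1}\partial_\rho v_0\ge\rho^{-1}$. Its remaining block, in the variables $(y',\rho)$, is
\[
\begin{pmatrix}2\epsilon\rho^\beta\,\mathrm{Id}_{m-1}&2\epsilon\beta\rho^{\beta-1}y'\\ 2\epsilon\beta\rho^{\beta-1}(y')^{T}&\beta(\beta-1)\rho^{\beta-2}(1+\epsilon|y'|^2)\end{pmatrix}.
\]
For $y'$ in a fixed ball and $\epsilon>0$ small, the Schur complement of the upper left corner is at least $\frac12\beta(\beta-1)\rho^{\beta-2}$. So $v_0$ is convex in $(y',\rho)$ and increasing in $\rho$. Hence it is convex in a neighborhood of $\overline\Omega$, and
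\[
\det D^2v_0\ge c\rho^{1-k+\beta(m-1)+\beta-2}=c\rho^{p-1}\quad\text{where }\rho>0 .
\]
Let $v_1:=C_0\big(v_0+\dist(\cdot,\Sigma)\big)$ with $C_0\ge1$ large. Then $v_1\ge\rho$, the zero set of $v_1$ is $\Sigma$, and
\[
\MA v_1\ge\rho^{p-1}\,\d y\ge g\,v_1^{p-1}\,\d y\quad\text{in }\Omega\setminus\Sigma .
\]

To make the boundary values constant, set
\[
H:=\max_{\overline\Omega}v_1,\qquad v_2:=H+C_1(|y|^2-R^2),\qquad\underline v:=\max\{v_1,v_2\}.
\]
Take $C_1$ so large that $v_2<0$ in $B_{R-1}$ and $(2C_1)^d\ge v_1^{p-1}$ in $\Omega\setminus B_{R-1}$. For convex functions, we have the elementary implication
\begin{equation}\label{eq:touch}
\phi_1\le\phi_2\ \text{ and }\ \phi_1(y)=\phi_2(y)\quad\Longrightarrow\quad\partial\phi_1(y)\subset\partial\phi_2(y).
\end{equation}
It shows that $\MA\underline v\ge g\,\underline v^{p-1}\,\d y$ in $\Omega\setminus\Sigma$. Moreover, $\underline v$ is Lipschitz, equals $H$ on $\partial\Omega$, vanishes on $\Sigma$, and satisfies $\underline v\ge\dist(\cdot,\Sigma)$.

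\subsection*{Part 4: A solution to \eqref{eq:local}.}
Let $\mathcal F$ be the family of convex functions $\phi\in C(\overline\Omega)$ such that
\[
\underline v\le\phi\le H,\qquad\phi=0\ \text{ on }\Sigma,\qquad\MA\phi\ge g\,\phi^{p-1}\,\d y\ \text{ in }\Omega\setminus\Sigma .
\]
It contains $\underline v$, and by \eqref{eq:touch} it is closed under taking the maximum of two functions. It is also equi-Lipschitz, because any $\xi\in\partial\phi(y)$ satisfies $|\xi|\dist(y,\partial\Omega)\le H-\underline v(y)$. Thus $v:=\sup\mathcal F$ is a uniform limit of functions in $\mathcal F$. By weak continuity, $v\in\mathcal F$.

Given a ball $B\Subset\Omega\setminus\Sigma$, let $\phi$ solve $\MA\phi=g\,v^{p-1}\,\d y$ in $B$ with $\phi=v$ on $\partial B$. Extend $\phi$ by $v$ outside $B$. By comparison, $\phi\ge v$. So $\phi$ is continuous and has a local supporting plane at every point of $\Omega$. Hence it is convex, and $\phi\le H$. Since $p<1$, we have $\MA\phi\ge g\,\phi^{p-1}\,\d y$ in $B$. By \eqref{eq:touch}, the same holds in the rest of $\Omega\setminus\Sigma$. Therefore $\phi\in\mathcal F$, and $\phi=v$. This proves \eqref{eq:local}.

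\subsection*{Part 5: $v$ is smooth in $\Omega\setminus\Sigma$.}
Let $\ell$ support $v$ at $y_0\in\Omega\setminus\Sigma$, and suppose that $\Gamma:=\{y\in\overline\Omega:v(y)=\ell(y)\}$ is not a point. By (C1), the extreme points of $\Gamma$ lie in $\Sigma\cup\partial\Omega$. They cannot all lie in the convex set $\Sigma$, so there is a point $y_1\in\Gamma\cap\partial\Omega$. The affine function $H-\ell$ is nonnegative in $\overline\Omega$ and vanishes at $y_1$. Hence it is a nonnegative multiple of $R^2-y\cdot y_1$.

It follows that $0\le v-\ell\le Ct$ on the convex hull of $y_0$ and $\overline\Omega\cap\{y\cdot y_1=R^2-t\}$. For small $t>0$, the latter set is a $(d-1)$-dimensional disc of radius at least $\sqrt t$, and its plane stays a fixed distance from $y_0$. So the convex hull contains an ellipsoid $y_2+\E$ with $|\E|\ge ct^{(d-1)/2}$. Since $|\Sigma|=0$, we have $\MA v\ge c\,\d y$ in all of $\Omega$. By \eqref{eq:polar},
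\[
c|\E|\le Ct^d|\E^\circ|\le Ct^d|\E|^{-1}.
\]
Thus $t^{d-1}\le Ct^d$, which is false for small $t$.

So $v$ is strictly convex on every ball in $\Omega\setminus\Sigma$. The density in \eqref{eq:local} is positive and locally Lipschitz. By (C2) and Schauder theory, $v\in C^\infty(\Omega\setminus\Sigma)$, and $D^2v>0$ there.

\subsection*{Part 6: Closing the surface.}
On the open cone $\mathcal C:=\{s(y+e):s>0,\ y\in\Omega\}$, define the convex function $V(s(y+e)):=s\,v(y)$. On $\R^n$, let
\[
G(w):=C_2\Big(|w|-\sqrt{1+(R-2)^2}\;w\cdot e\Big).
\]
This is the support function of a ball. It is negative on $N\setminus\{0\}$ and positive outside $\mathcal C\cup\{0\}$. We fix $C_2$ so large that $G\ge2V$ on the cone over $\Omega\setminus B_{R-1}$. Let $\chi$ be a smooth, convex, nondecreasing function with $\chi(s)=1$ for $s\le\frac12$ and $\chi(s)=s$ for $s\ge\frac32$. Define
\[
h:=V\chi(G/V)\ \text{ in }\mathcal C\setminus N,\qquad h:=0\ \text{ on }N,\qquad h:=G\ \text{ elsewhere}.
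\]
Then $h=V$ near $N\setminus\{0\}$ and $h=G$ near $\partial\mathcal C\setminus\{0\}$. So $h$ is continuous and $1$-homogeneous, and it is smooth and positive outside $N$. In $\mathcal C\setminus N$, with $s=G/V$,
\[
D^2h=(\chi-s\chi')D^2V+\chi'D^2G+\frac{\chi''}{V}(\nabla G-s\nabla V)\otimes(\nabla G-s\nabla V).
\]
The function $\chi-s\chi'$ is nonincreasing and vanishes for large $s$, so it is nonnegative. Since $\chi>0$, it cannot vanish at the same point as $\chi'$. Hence $D^2h(w)$ is positive definite on $w^\perp$ for all $w\notin N$. In particular, $h$ is locally convex in $\R^n\setminus\{0\}$, and thus convex.

Consequently, $h$ is the support function of a compact convex set $K\ni0$ with $N(K)=N$. As $N$ contains no line, $h(w)+h(-w)>0$ for $w\ne0$, so $K$ has interior points.

The measure $h^{1-p}S_K$ vanishes on $N$. On $\Sph\setminus N$, it has the smooth positive density $f=h^{1-p}\det(\nabla^2h+h\,\mathrm{Id})$. Near $N$, by \eqref{eq:mb} and \eqref{eq:local}, its density in the chart is
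\[
v^{1-p}|y+e|^{p}\det D^2v=|y+e|^{-n}.
\]
This is the Jacobian of $\pi_e$, so $f\equiv1$ near $N$. Since $\Haus(N\cap\Sph)=0$, setting $f:=1$ on $N$ gives a smooth positive function for which \eqref{eq:Lp} holds.

For general $q$, the same body solves \eqref{eq:gen} with density $f|\nabla h|^{q-n}$, where $\nabla h(w)\in\partial K$ is the gradient in $\R^n$. On the sphere, $|\nabla h|\ge h\ge c$ away from $N$, while near $N$,
\[
|\nabla h(y+e)|\ge|\nabla v(y)|\ge\frac{v(y)}{\dist(y,\Sigma)}\ge1 .
\]
So this density is also bounded away from zero and infinity. \qed

\section{Proof of Theorem~\ref{thm:exist}}\label{sec:exist}

Let $\mu:=f\Haus$. Set $\Phi(t):=t^p/p$ if $p\ne0$ and $\Phi(t):=\log t$ if $p=0$. For $0<\epsilon<1$, define
\[
\Phi_\epsilon(t):=\Phi(t)-\frac{\epsilon\,t^{1-n}}{n-1},\qquad\psi_\epsilon(t):=\Phi_\epsilon'(t)=t^{p-1}+\epsilon t^{-n},\qquad\varphi_\epsilon:=\frac1{\psi_\epsilon}.
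\]
The function $\Phi_\epsilon$ is increasing and concave. With $\varphi_\epsilon(0):=0$, the function $\varphi_\epsilon$ satisfies \eqref{eq:phi} with $A=2^{n+1}$. We minimize
\[
I_\epsilon(K):=\sup_{z\in\interior K}\int_{\Sph}\Phi_\epsilon\big(h_K(w)-z\cdot w\big)\,\d\mu(w)
\]
over convex bodies of volume one, where $h_K$ is the support function of $K$. This functional is translation invariant and lower semicontinuous in the Hausdorff distance. All constants below are independent of $\epsilon$.

\subsection*{Part 1: Minimizers exist and are uniformly bounded.}
Let $|K|=1$ and $z+\E\subset K\subset z+n\E$. Suppose that the longest semi-axis of $\E$ has length $a$ and direction $e$. Then
\[
h_\E(w)\ge a|w\cdot e|\quad\text{and}\quad\int_{\Sph}h_\E^{-n}\,\d\Haus=n|\E^\circ|\le C .
\]
By H\"older's inequality, $I_\epsilon(K)\ge\int\Phi(h_\E)\,\d\mu-C\epsilon$. If $p\ge0$, the last integral tends to infinity as $a\to\infty$, uniformly in $K$. If $p<0$, we split the sphere according to whether $|w\cdot e|\ge a^{-1/2}$ and use H\"older's inequality again. This gives
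\[
\int_{\Sph} h_\E^{p}\,\d\mu\le Ca^{p/2}+Ca^{-(n+p)/(2n)}\to0 .
\]
In all cases, $\int\Phi(h_\E)\,\d\mu\to\mu(\Sph)\sup\Phi$ as $\diam K\to\infty$.

On the other hand, the ball $B$ of volume one satisfies
\[
I_\epsilon(B)\le\mu(\Sph)\,\Phi(\diam B)<\mu(\Sph)\sup\Phi .
\]
So for small $\epsilon$, every competitor with $I_\epsilon(K)\le I_\epsilon(B)$ has diameter at most a constant $D_0$. Having volume one, it also contains a ball of a fixed radius $r_0>0$. By Blaschke's selection theorem, a minimizer $K_\epsilon$ exists. In Parts 2 and 3, $h$ is its support function and $B_{r_0}(z_\epsilon)\subset K_\epsilon$.

\subsection*{Part 2: The supremum is attained in the interior.}
The function
\[
J(z):=\int_{\Sph}\Phi_\epsilon(h-z\cdot w)\,\d\mu\in[-\infty,\infty)
\]
is concave and upper semicontinuous on $K_\epsilon$, so it has a maximum point $x$. Suppose that $x\in\partial K_\epsilon$, and let $w_0$ be an outer unit normal at $x$. For $x_s:=x+s(z_\epsilon-x)$ and $0<s<1$,
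\[
\frac{\d}{\d s}J(x_s)=\int_{\Sph}\psi_\epsilon(h-x_s\cdot w)\,(x-z_\epsilon)\cdot w\,\d\mu .
\]
Where $(x-z_\epsilon)\cdot w<0$, we have $h-x_s\cdot w\ge r_0$. So the negative part of the integrand is bounded. In a neighborhood of $w_0$, we have $(x-z_\epsilon)\cdot w\ge r_0/2$ and $h-x_s\cdot w\le C(|w-w_0|+s)$. Since $\psi_\epsilon(t)\ge\epsilon t^{-n}$, the derivative tends to $+\infty$ as $s\to0$. By concavity, this contradicts the maximality of $x$.

After a translation, we may therefore assume that the maximum point is $0\in\interior K_\epsilon$. Then
\begin{equation}\label{eq:center}
\int_{\Sph}\psi_\epsilon(h)\,w\,\d\mu=0 .
\end{equation}

\subsection*{Part 3: The Euler--Lagrange equation.}
Given $g\in C(\Sph)$ and $|s|$ small, let
\[
K^s:=\{x:x\cdot w\le h(w)+sg(w)\text{ for all }w\in\Sph\}\quad\text{and}\quad\sigma_s:=|K^s|^{-1/n}.
\]
By Alexandrov's lemma (see \cite[Section 7.5]{S}), $|K^s|=1+s\int g\,\d S_{K_\epsilon}+o(s)$. The support function of $\sigma_sK^s$ is at most $\sigma_s(h+sg)$. As $\Phi_\epsilon$ is increasing and concave, and \eqref{eq:center} removes the term that is linear in $z$, we get
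\[
0\le I_\epsilon(\sigma_sK^s)-I_\epsilon(K_\epsilon)\le\int_{\Sph}\psi_\epsilon(h)\big(\sigma_s(h+sg)-h\big)\,\d\mu .
\]
The right-hand side vanishes at $s=0$, so its derivative there is zero. Since $g$ is arbitrary,
\begin{equation}\label{eq:EL}
\d\mu=\kappa_\epsilon\,\varphi_\epsilon(h)\,\d S_{K_\epsilon},\quad\text{where}\quad\kappa_\epsilon:=\frac1n\int_{\Sph} h\,\psi_\epsilon(h)\,\d\mu .
\end{equation}

We next bound $\kappa_\epsilon$. Using $h-z_\epsilon\cdot w\ge r_0$ and \eqref{eq:center}, and then splitting the sphere according to whether $h\le r_0/2$, we find that
\[
r_0\int\psi_\epsilon(h)\,\d\mu\le n\kappa_\epsilon\le\frac{r_0}2\int\psi_\epsilon(h)\,\d\mu+D_0\,\psi_\epsilon(r_0/2)\,\mu(\Sph).
\]
Since also $\psi_\epsilon(h)\ge D_0^{p-1}$, it follows that $c\le\kappa_\epsilon\le C$.

\subsection*{Part 4: Passing to the limit.}
By \eqref{eq:EL}, $K_\epsilon$ solves \eqref{eq:gen} with $q=n$ and $\varphi=\kappa_\epsilon\varphi_\epsilon$. Moreover, $N(K_\epsilon)=\{0\}$. So Theorem~\ref{thm:holder} gives \eqref{eq:holder} for $K_\epsilon$, with $\alpha=\alpha(n,\Lambda/\lambda)$ and a constant independent of $\epsilon$.

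Along a sequence $\epsilon\to0$, we have $\kappa_\epsilon\to\kappa>0$ and $K_\epsilon\to K$, where $K$ is a convex body containing the origin. The measures $S_{K_\epsilon}$ converge weakly to $S_K$. By Dini's theorem, $\varphi_\epsilon(t)\to t^{1-p}$ uniformly on $[0,D_0]$. Hence $\d\mu=\kappa\,h_K^{1-p}\,\d S_K$, and $\kappa^{1/(n-p)}K$ solves \eqref{eq:Lp}.

Finally, let $w$ be an outer unit normal to $K$ at $x$, and let $x_\epsilon$ be the point of $K_\epsilon$ nearest to $x+w$. Then $x_\epsilon\to x$, and the normal to $K_\epsilon$ at $x_\epsilon$ tends to $w$. So \eqref{eq:holder} passes to the limit, and $\partial K$ is $C^{1,\alpha}$. \qed

\end{document}
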